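\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ux}{\underline{x}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\esp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\norm}[1]{\left\lvert #1\right\rvert}
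\newcommand{\Norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\prsc}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\rmes}{\norm{\mathrm{d}V_M}}
\newcommand{\pp}{\mathcal{PP}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Zeros of Kostlan polynomials and random real sections: factorial bounds on cumulants and moments of growing order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the real zero set of a random section of degree $d$ in the complex Fubini--Study model, in any dimension $n$ and any codimension. Real roots of Kostlan polynomials are the simplest example. We prove that the $p$-th cumulant of its rescaled volume measure is bounded by $C^p\,p!\,d^{n/2}$, where $C$ depends neither on $p$ nor on $d$. The powers of $p!$ and of $d$ are both optimal. This makes the central moments asymptotics of Ancona and Letendre uniform in the order. Even moments are asymptotically Gaussian for $p=o(d^{n/6})$, and are given by a saddle point formula for $p=o(d^{n/2})$. The proof is a convergent cluster expansion. It rests on a localization estimate for the jets of holomorphic sections along an arbitrary finite set.
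\end{abstract}

\begin{description}
\item[Keywords:] Kostlan polynomials, Complex Fubini--Study model, Cumulants, Cluster expansion, Partial Bergman kernels.
\item[Mathematics Subject Classification 2020:] 14P25, 32L05, 60F10, 60G15, 60G57.
\end{description}

\tableofcontents

\section{Introduction}

\paragraph{Kostlan polynomials.}

Let $N_d$ be the number of real roots of $\sum_{k=0}^d a_k\sqrt{\binom dk}X^k$, where the $a_k$ are independent standard Gaussian variables. Its mean is $\sqrt d$, its variance is of order $\sqrt d$, and it satisfies a Central Limit Theorem~\cite{Dal}. Ancona and Letendre~\cite{AL} showed that each normalized central moment of $N_d$ converges to the corresponding Gaussian moment. They left open how the constants in their estimates grow with the order $p$ of the moment, and observed that this is what exponential deviation estimates would require.

We answer this question. For all large $d$ and \emph{all} $p$, the $p$-th cumulant of $N_d$ satisfies
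\begin{equation*}
\norm{\kappa_p(N_d)}\leq C^p\,p!\,\sqrt d,
\end{equation*}
as it would for a sum of $\sqrt d$ independent bounded variables. We prove the analogous bound for the number of real solutions of a square system of Kostlan polynomials, and more generally for the volume of random real algebraic submanifolds of any real projective manifold.

\paragraph{Framework and background.}

Let $\X$ be a connected complex projective manifold of dimension $n\geq1$, with a real structure whose fixed locus $M$ is not empty. Let $\E\to\X$ be a real holomorphic Hermitian bundle of rank $r\in\{1,\dots,n\}$, and let $\L\to\X$ be a real holomorphic Hermitian line bundle with positive curvature $\omega$. We write $g$ for the Kähler metric of $\omega$ and $\rmes$ for the volume measure of $(M,g)$. The space $H_d=H^0(\X,\E\otimes\L^d)$ carries the $L^2$-inner product over $\X$. In the \emph{complex Fubini--Study model}, $s_d$ is a standard Gaussian vector in the subspace $\R H_d$ of real sections. For $\X=\C P^n$, $\L=\mathcal O(1)$ and $\E$ trivial, $s_d$ is a system of $r$ independent Kostlan polynomials.

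For large $d$, the set $Z_d=s_d^{-1}(0)\cap M$ is almost surely a submanifold of codimension $r$. We denote by $\nu_d$ its volume measure \emph{multiplied by $d^{\frac{n-r}2}$}. With this normalization the exponents below do not depend on $r$. If $r=n$, then $\nu_d$ is the counting measure of $Z_d$. We write $\prsc{\nu_d}{\phi}$ for the integral of $\phi\in\mathcal C^0(M)$ against $\nu_d$.

\begin{thm}[Letendre~\cite{Let}, Letendre--Puchol~\cite{LP}]
\label{thm variance}
There are $\gamma_1,\gamma_2>0$, depending only on $n$ and $r$, such that for all $\phi\in\mathcal C^0(M)$, as $d\to+\infty$,
\begin{equation*}
d^{-\frac n2}\esp{\prsc{\nu_d}{\phi}}\longrightarrow\gamma_1\int_M\phi\rmes\qquad\text{and}\qquad d^{-\frac n2}\Var\prsc{\nu_d}{\phi}\longrightarrow\gamma_2\int_M\phi^2\rmes.
\end{equation*}
\end{thm}

\begin{dfn}[Central moments and cumulants]
For $\phi_1,\dots,\phi_p\in\mathcal C^0(M)$, we set
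\begin{align*}
m_p(\nu_d)(\phi_1,\dots,\phi_p)&=\esp{\prod_{i=1}^p\big(\prsc{\nu_d}{\phi_i}-\esp{\prsc{\nu_d}{\phi_i}}\big)},\\
\kappa_p(\nu_d)(\phi_1,\dots,\phi_p)&=\frac{\partial^p}{\partial z_1\cdots\partial z_p}\bigg|_{z=0}\ln\esp{e^{\prsc{\nu_d}{z_1\phi_1+\dots+z_p\phi_p}}}.
\end{align*}
We write $\pp_p$ for the set of partitions of $\{1,\dots,p\}$ into pairs. Its cardinality $\mu_p$ is the $p$-th moment of $\mathcal N(0,1)$.
\end{dfn}

\begin{thm}[Ancona--Letendre~{\cite[Theorem~1.12]{AL}}]
\label{thm AL}
Assume that $n=r=1$ and fix $p\geq3$. Then, as $d\to+\infty$,
\begin{equation*}
m_p(\nu_d)(\phi_1,\dots,\phi_p)=\sum_{\I\in\pp_p}\prod_{\{i,j\}\in\I}m_2(\nu_d)(\phi_i,\phi_j)+O\!\left(d^{\frac12\lfloor\frac{p-1}2\rfloor}(\ln d)^p\right)\prod_{i=1}^p\Norm{\phi_i}_\infty.
\end{equation*}
\end{thm}

Ancona and Letendre conjectured that the pairings give the leading term for all $n$ and $r$. Their theorem has since been refined. Gass~\cite{Gas} obtained the asymptotics of each cumulant for a large class of one-dimensional Gaussian processes. Nguyen~\cite{Ngu} proved that $\kappa_p(N_d)$ is a constant times $\sqrt d$, up to $O(1)$. Ancona, Gass, Letendre and Stecconi~\cite{AGLS} computed the asymptotics of each cumulant, in any dimension and codimension, for families of Gaussian fields with a stationary scaling limit, such as Kostlan polynomials. In all these results $p$ is fixed.

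\paragraph{Main results.}

We begin with a consequence of our main theorem. Fix a non-zero $\phi\in\mathcal C^0(M)$. Let $Y_d$ be the variable $\prsc{\nu_d}{\phi}$, centered and divided by its standard deviation, and let $K_d(z)=\ln\esp{e^{zY_d}}$. Since $K_d'$ is increasing on $\R$ and vanishes at $0$, for each $p\geq1$ the equation $zK_d'(z)=p$ has exactly two real solutions $z_-<0<z_+$.

\begin{thm}[Moments of growing order]
\label{thm growing}
Let $p=p(d)$ be integers such that $p\to+\infty$ and $p=o(d^{\frac n2})$. Then
\begin{equation}
\label{eq saddle}
\esp{Y_d^p}=\frac{p!}{2\sqrt{\pi p}}\left((1+o(1))\frac{e^{K_d(z_+)}}{z_+^p}+(1+o(1))\frac{e^{K_d(z_-)}}{z_-^p}\right).
\end{equation}
If moreover $p$ is even and $p=o(d^{\frac n4})$, then
\begin{equation}
\label{eq cosh}
\esp{Y_d^p}\sim\mu_p\cosh\!\left(\tfrac16\,p^{\frac32}\,\esp{Y_d^3}\right),\qquad\text{and}\qquad\esp{Y_d^3}=O(d^{-\frac n4}).
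\end{equation}
In particular, $\esp{Y_d^p}\sim\mu_p$ if $p$ is even and $p=o(d^{\frac n6})$.
\end{thm}

Our main result is the following.

\begin{thm}[Cumulants and central moments of all orders]
\label{thm main}
Let $\X$, $\E$ and $\L$ be as above, with $1\leq r\leq n$. There exist $C>0$ and $d_0$ such that, for all $d\geq d_0$, all $p\geq1$ and all $\phi_1,\dots,\phi_p\in\mathcal C^0(M)$,
\begin{equation}
\label{eq main}
\norm{\kappa_p(\nu_d)(\phi_1,\dots,\phi_p)}\leq C^p\,p!\,d^{\frac n2}\prod_{i=1}^p\Norm{\phi_i}_\infty,
\end{equation}
and, if $p\geq3$,
\begin{equation}
\label{eq moments}
\bigg|m_p(\nu_d)(\phi_1,\dots,\phi_p)-\sum_{\I\in\pp_p}\prod_{\{i,j\}\in\I}m_2(\nu_d)(\phi_i,\phi_j)\bigg|\leq(Cp)^{\frac p2}\big(d^{\frac n2}+p\big)^{\lfloor\frac{p-1}2\rfloor}\prod_{i=1}^p\Norm{\phi_i}_\infty.
\end{equation}
Moreover, there are constants $\gamma_p$, depending only on $n$, $r$ and $p$, such that for fixed $\phi_1,\dots,\phi_p$,
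\begin{equation}
\label{eq limit}
d^{-\frac n2}\kappa_p(\nu_d)(\phi_1,\dots,\phi_p)\xrightarrow[d\to+\infty]{}\gamma_p\int_M\phi_1\cdots\phi_p\rmes.
\end{equation}
\end{thm}

\begin{rems}
\begin{itemize}
\item The point of the theorem is that $C$ and $d_0$ do not depend on $p$. At fixed $p$, Equation~\eqref{eq moments} gives Theorem~\ref{thm AL} without the logarithm, and the conjecture of~\cite{AL}. Equation~\eqref{eq limit} is the counterpart in our setting of the result of~\cite{AGLS}.
\item The factor $d^{\frac n2}$ in~\eqref{eq main} is attained for $p=2$. The factor $p!$ cannot be replaced by any $u_p$ with $(u_p/p!)^{1/p}\to0$, even for a single large $d$. Indeed, $\prsc{\nu_d}{\one}$ is bounded and not constant. By Hadamard's factorization theorem its Laplace transform has a complex zero, so its cumulant series has a finite radius of convergence.
\item By~\eqref{eq main}, the function $z\mapsto\esp{e^{z\prsc{\nu_d}{\phi}}}$ has no zero in a disc around $0$ independent of $d$. On such a disc, $d^{-\frac n2}$ times its logarithm converges uniformly to $\sum_{p\geq1}\gamma_p\frac{z^p}{p!}\int_M\phi^p\rmes$.
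\item If $p\sim\lambda d^{\frac n6}$ is even, then $\esp{Y_d^p}/\mu_p$ tends to $\cosh\big(\frac16\lambda^{3/2}\gamma_3\int_M\phi^3\rmes\big/(\gamma_2\int_M\phi^2\rmes)^{3/2}\big)$. Thus $d^{\frac n6}$ is the exact threshold for Gaussian moments whenever $\gamma_3\int_M\phi^3\rmes\neq0$. We do not determine whether $\gamma_3$ vanishes.
\end{itemize}
\end{rems}

Bounds of the form~\eqref{eq main} have classical consequences, of which we record two.

\begin{cor}[Gaussian tails]
\label{cor cramer}
There is $c>0$ such that, uniformly for $0\leq x\leq cd^{\frac n4}$,
\begin{equation*}
\ln\frac{\P(\pm Y_d\geq x)}{\P(\mathcal N(0,1)\geq x)}=O\!\left((1+x^3)\,d^{-\frac n4}\right).
\end{equation*}
\end{cor}

\begin{cor}[Exponential concentration]
\label{cor concentration}
There is $c>0$ such that, for all $d\geq d_0$, all $\epsilon>0$ and all $\phi\in\mathcal C^0(M)$ with $\Norm{\phi}_\infty\leq1$,
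\begin{equation*}
\P\left(\big|\prsc{\nu_d}{\phi}-\esp{\prsc{\nu_d}{\phi}}\big|\geq\epsilon d^{\frac n2}\right)\leq2\exp\left(-c\min(\epsilon,\epsilon^2)\,d^{\frac n2}\right).
\end{equation*}
\end{cor}

\paragraph{About the proofs.}

The proof of Theorem~\ref{thm AL} groups $p$ points into clusters according to their mutual distances, and shows that distant clusters are almost independent. This cannot be done uniformly in $p$. Since $s_d$ is holomorphic, its values at many points of a small ball carry information on its values far away.

Our key estimate, Lemma~\ref{lem halo}, says that this information concerns a region of small \emph{volume}. The $1$-jets of a section at any $k$ points are controlled by its $L^2$-norm on a union of $O(k)$ balls of radius $O(d^{-\frac12})$, which we call the halo of the points. The constants depend neither on $k$ nor on the position of the points. The halo is read off a partial Bergman density, whose integral is at most $k$. We then form clusters according to the distances between halos. Such clusters are almost independent, whatever their number and sizes.

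Next we attach a complex parameter to each small cell of $\X$, and use these parameters to switch off the correlations between clusters. Because halos have linear size, this costs only a factor $C^k$ on configurations of $k$ points. That factor is absorbed by an exponential moment estimate (Proposition~\ref{prop exp}), which we prove by comparing real and complex zero sets. The Kotecký--Preiss theorem then bounds the logarithm of the Laplace transform.

Several ingredients are borrowed. Decoupling parameters estimated by Cauchy's formula come from constructive field theory~\cite{Bal,GJS}. Interpolation through Hörmander's estimate with a singular weight is classical~\cite{BO}, and that estimate is also used to localize partial Bergman kernels in~\cite{RS}. At fixed order, the almost orthogonality of the linear functionals attached to distant clusters appears in the work of Nazarov and Sodin~\cite{NS}.

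\paragraph{Other related works.}

The finiteness of all moments of the volume of zero sets, in any codimension, is proved in~\cite{AL2,GS}. Overcrowding estimates for zeros on the line and nodal lengths in the plane are due to Priya~\cite{Pri}. Exponential concentration for the zeros of stationary processes on the line is proved in~\cite{BDFZ}. Central Limit Theorems for Kostlan systems were obtained by Wiener chaos methods, see~\cite{AADL}. Wang, Lu and Liu~\cite{WLL} recently gave a Berry--Esseen bound for the real roots of Weyl polynomials, with a logarithmic loss, by a finite range approximation.

\paragraph{Organization of the paper.}

Section~\ref{sec framework} collects the results we quote and defines a smoothing of $\nu_d$. Theorem~\ref{thm main} is proved in Section~\ref{sec cumulants}. Theorem~\ref{thm growing} and the two corollaries are derived in Section~\ref{sec corollaries}.

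\section{Framework and background}
\label{sec framework}

\subsection{Geometric setting}

We normalize the curvature by $\omega=\frac1{2i}\partial\debar\ln\norm{\zeta}^2$, where $\zeta$ is a local holomorphic frame of $\L$. From now on, \emph{distances, norms and integrals are computed for the metric $g_d=d\cdot g$}, whose Kähler form we denote by $\omega_d$. Only the symbol $\rmes$ keeps its former meaning. This multiplies the inner product of $H_d$ by a constant, which does not affect the law of $Z_d$, and it makes $\nu_d$ the volume measure of $Z_d$.

We write $\rho$ for the distance in $\X$ and $B(y,t)$ for its balls, whose volume is at most $Ct^{2n}$. The letters $C,c$ denote positive constants that depend only on $\X$, $\E$ and $\L$ and may change from line to line. We assume that $d\geq d_0$, where $d_0$ depends only on the same data. Let $\Pi$ be the orthogonal projection from square integrable sections onto $H_d$, and let $E_d$ be its kernel. This Bergman kernel is also the covariance kernel of $s_d$. We use four known facts.

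\begin{description}
\item[(F1) Local model] (\cite[Theorem~4.2.1]{MM07}). Around each $x\in\X$ there are holomorphic coordinates $z$ centered at $x$ and a holomorphic frame of $\E\otimes\L^d$, both real if $x\in M$, with the following property. As $d\to+\infty$, the metric $g_d$ tends to the Euclidean metric, the metric of $\E\otimes\L^d$ tends to $e^{-\norm z^2}\Id$, and $\sum_jf_j(z)f_j(w)^*$ tends to $\pi^{-n}e^{z\cdot\overline w}\Id$, where the $\C^r$-valued functions $f_j$ represent an orthonormal basis of $H_d$. The convergence is $\mathcal C^\infty$ on compact sets and uniform in $x$.

\item[(F2) Decay] (\cite[Theorem~1]{MM15}). There is $a>0$ such that $\norm{E_d(x,y)}\leq Ce^{-a\rho(x,y)}$ on $\X^2$.

\item[(F3) Hörmander's estimate] (\cite[Théorème~5.1]{Dem82}). Let $\psi$ be a quasi-plurisubharmonic function on $\X$ with $i\partial\debar\psi\geq-\omega_d$. If $\alpha$ is a $\debar$-closed $(0,1)$-form with values in $\E\otimes\L^d$ and $\int\norm\alpha^2e^{-\psi}<+\infty$, then $\alpha=\debar u$ with $\int\norm u^2e^{-\psi}\leq C\int\norm\alpha^2e^{-\psi}$. The cited theorem applies because the curvature of $\E\otimes\L^d\otimes K_\X^{-1}$ is $2\omega_d\otimes\Id+O(d^{-1})$.

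\item[(F4) Chern's transgression formula] (\cite{Che,HL}). If $s\in H_d$ vanishes transversally, the current of integration over $Z^\C_s=s^{-1}(0)$ equals $c_r+\dx\Psi_s$. Here $c_r$ is the top Chern form, and the integrable $(2r-1)$-form $\Psi_s$ is a universal polynomial in $s/\norm s$, in $\nabla(s/\norm s)$ and in the curvature of the Chern connection $\nabla$. This curvature is bounded for $g_d$, so $\norm{c_r}\leq C$ and $\norm{\Psi_s}\leq C(1+\norm{\nabla s}/\norm s)^{2r-1}$.
\end{description}

By Bertini's theorem, $s_d$ almost surely vanishes transversally on $\X$. By (F1) and Cauchy's inequalities,
\begin{equation}
\label{eq cauchy}
\forall s\in H_d,\ \forall y\in\X,\qquad\sum_{j=0}^2\norm{\nabla^js(y)}^2\leq C\int_{B(y,1)}\norm s^2.
\end{equation}
In a real chart given by (F1), the function representing $s_d$ converges in law, locally uniformly on $\C^n$, to the Bargmann--Fock field $f_\infty(z)=\pi^{-\frac n2}\sum_{\alpha}a_\alpha z^\alpha/\sqrt{\alpha!}$, where the $a_\alpha$ are independent standard Gaussian vectors of $\R^r$.

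\begin{dfn}[Jet spaces]
For a finite set $X\subset M$, let $V_X\subset H_d$ be the orthogonal complement of the sections whose $1$-jet vanishes at every point of $X$. Let $P_X$ be the orthogonal projection onto $V_X$.
\end{dfn}

The sections $s$ and $P_Xs$ have the same $1$-jets on $X$. The space $V_X$ is the complexification of $\R V_X=V_X\cap\R H_d$, and $\dim V_X\leq b\norm X$, where $b=(n+1)r$.

\subsection{Cells and cut-off functions}
\label{subsec cells}

Let $\Lambda$ be a maximal $1$-separated subset of $\X$. Its elements are called \emph{vertices}. We choose a Borel partition of $\X$ into \emph{cells} $(Q_v)_{v\in\Lambda}$ with $v\in Q_v\subset B(v,1)$. A ball of radius $t\geq1$ contains at most $Ct^{2n}$ vertices, and at most $Cd^{\frac n2}$ cells meet $M$.

For $S\subset\Lambda$, we write $S^{(t)}=\{y\in\X\mid\rho(y,S)\leq t\}$ and $T_S=\{y\in\X\mid2\leq\rho(y,S)\leq3\}$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,+\infty)$, and set
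\begin{equation*}
\chi_S=1-\prod_{v\in S}\big(1-\chi(\rho(v,\cdot))\big).
\end{equation*}
Then $\chi_S=1$ on $S^{(2)}$, $\chi_S=0$ outside $S^{(3)}$, and $\Norm{\chi_S}_{\mathcal C^2}\leq C$. The derivatives of $\chi_S$ are supported in $T_S$. If $Q_v$ meets $T_S$, then $v\notin S$ and $\rho(v,S)\leq4$.

\subsection{Smoothed volume measures}

For large $p$, the values of $s_d$ at $p$ points are linearly dependent, and the usual Kac--Rice formulas do not apply. We use a smoothing instead. Fix $d$. Choose finitely many closed analytic coordinate balls $B_i\subset M$, near which $\E\otimes\L^d$ has a real holomorphic frame, and a continuous partition of unity $(\theta_i)$ subordinate to their interiors. For $s\in\R H_d$, let $f_i:B_i\to\R^r$ represent $s$. Let $G$ be the standard Gaussian density on $\R^r$, and write $\Jac L=\det(LL^*)^{\frac12}$. For $\epsilon>0$ and $x\in M$, we set
\begin{equation*}
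\Delta^\epsilon_x(s)=\sum_i\theta_i(x)\,\epsilon^{-r}G\big(f_i(x)/\epsilon\big)\Jac(\dx_xf_i).
\end{equation*}
This is a non-negative function of the $1$-jet of $s$ at $x$, and
\begin{equation}
\label{eq scaling}
\forall\lambda>0,\qquad\Delta^\epsilon_x(\lambda s)=\Delta_x^{\epsilon/\lambda}(s).
\end{equation}
Let $\nu_d^\epsilon$ be the measure on $M$ with density $x\mapsto\Delta^\epsilon_x(s_d)$.

\begin{lem}
\label{lem smoothing}
For fixed $d$, the total mass of $\nu_d^\epsilon$ is bounded by a deterministic constant independent of $\epsilon$. Almost surely, $\nu_d^\epsilon\to\nu_d$ weakly as $\epsilon\to0$.
\end{lem}

\begin{proof}
By the coarea formula, $\prsc{\nu_d^\epsilon}{\phi}=\sum_i\int_{\R^r}G(u)\big(\int_{\{f_i=\epsilon u\}}\theta_i\phi\big)\dx u$. The set $\{f_i=u\}$ is unchanged when $(s,u)$ is multiplied by a positive number. Hence the intersections of these sets with affine $r$-planes are the fibers of a compact semianalytic family. They have a bounded number of connected components by~\cite[Theorem~3.14]{BM}. By the Cauchy--Crofton formula, regular level sets have bounded volume. Thus the inner integral is bounded for almost every $u$. If $s_d$ vanishes transversally, it converges to $\int_{Z_d}\theta_i\phi$ as $\epsilon\to0$.
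\end{proof}

In particular, all joint moments and exponential moments of the variables $\prsc{\nu_d^\epsilon}{\phi}$ converge as $\epsilon\to0$. This limit will always be taken at fixed $d$.

\subsection{Polymer expansions}

In this section, $\Lambda$ is the vertex set of any finite graph with degrees at most $D$, where $D\geq1$. Two subsets are \emph{separated} if they are disjoint and no edge joins them. For $t\in\C^\Lambda$ and $S\subset\Lambda$, we write $t^S=\prod_{v\in S}t_v$ and $\supp t=\{v\mid t_v\neq0\}$. We set
\begin{equation}
\label{eq A}
A=1+3e^3D(D+2).
\end{equation}
A function on a closed polydisc is called holomorphic if it is continuous, and holomorphic inside.

\begin{lem}
\label{lem polymer}
Let $F(t,z)$ be holomorphic for $\max_v\norm{t_v}\leq A$ and $z$ in a closed polydisc of $\C^p$. Assume that $F(0,z)=1$, that $\norm{F(t,z)}\leq3^{\norm{\supp t}}$, and that $F(t'+t'',z)=F(t',z)F(t'',z)$ whenever $t'$ and $t''$ have separated supports. Then there are holomorphic functions $\Phi_S$, indexed by the non-empty connected sets $S\subset\Lambda$, such that
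\begin{equation*}
F(\one_\Lambda,z)=\exp\sum_S\Phi_S(z)\qquad\text{and}\qquad\forall v\in\Lambda,\quad\sum_{S\ni v}\norm{\Phi_S(z)}e^{\norm S}\leq1.
\end{equation*}
Moreover, $\Phi_S(z)$ depends only on the numbers $F(\one_T,z)$ with $T\subset S$.
\end{lem}

\begin{proof}
Let $w(S)=\sum_{T\subset S}(-1)^{\norm{S\setminus T}}F(\one_T,z)$. Then $F(\one_\Lambda,z)=\sum_{S\subset\Lambda}w(S)$, and $w(S)$ is the product of the values of $w$ on the connected components of $S$. Call \emph{polymer} a non-empty connected set. For a set $\mathcal B$ of polymers, let $\Xi(\mathcal B)$ be the sum of $\prod_jw(S_j)$ over all families of pairwise separated polymers of $\mathcal B$. Then $F(\one_\Lambda,z)$ is the value of $\Xi$ on the set of all polymers.

The number $w(S)$ is the integral over $[0,1]^S$ of the mixed derivative of $F$ in the variables $(t_v)_{v\in S}$, the other variables being set to $0$. By Cauchy's inequality, $\norm{w(S)}\leq(3/(A-1))^{\norm S}$. At most $(eD)^k$ polymers of size $k$ contain a given vertex. Hence, for every polymer $S$,
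\begin{equation*}
\sum_{S'\text{ not separated from }S}\norm{w(S')}e^{2\norm{S'}}\leq(D+1)\norm S\sum_{k\geq1}(D+2)^{-k}=\norm S.
\end{equation*}
Under this condition, the theorem of Kotecký and Preiss~\cite{KP} gives the following. No $\Xi(\mathcal B)$ vanishes, so $\ln\Xi(\mathcal B)$ is a holomorphic function of the weights in the above range, equal to $0$ for $w=0$. Set $\varphi(\mathcal C)=\sum_{\mathcal B\subset\mathcal C}(-1)^{\norm{\mathcal C\setminus\mathcal B}}\ln\Xi(\mathcal B)$. Then $\varphi(\mathcal C)=0$ unless $\bigcup\mathcal C$ is a polymer. Finally, the sum of $\norm{\varphi(\mathcal C)}\exp\sum_{S'\in\mathcal C}\norm{S'}$, over all $\mathcal C$ such that $\bigcup\mathcal C$ is not separated from a given polymer $S$, is at most $\norm S$. We let $\Phi_S=\sum_{\bigcup\mathcal C=S}\varphi(\mathcal C)$ and apply the last bound to the polymer $\{v\}$.
\end{proof}

\section{Uniform bounds on the cumulants}
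\label{sec cumulants}

Sections~\ref{subsec halo} and~\ref{subsec clusters} are deterministic, and define halos and clusters. Sections~\ref{subsec conditional} and~\ref{subsec exp} establish the exponential moment estimate. These two parts are combined in Section~\ref{subsec expansion}, and Theorem~\ref{thm main} is deduced in Section~\ref{subsec main}.

\subsection{The halo of a finite set}
\label{subsec halo}

We call \emph{anchors} of $X\subset M$ the vertices whose cell meets $X$.

\begin{lem}[Halo]
\label{lem halo}
There are constants $C_0$ and $C$, and for each non-empty finite $X\subset M$ a set $\Gamma(X)\subset\Lambda$, such that:
\begin{enumerate}
\item\label{halo chain} $\Gamma(X)$ contains the anchors of $X$, and each of its elements is joined to an anchor by a chain in $\Gamma(X)$ with steps of length at most $4$;
\item\label{halo monotone} if $X\subset Y$, then $\Gamma(X)\subset\Gamma(Y)$;
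\item\label{halo size} $\norm{\Gamma(X)}\leq C_0\norm X$;
\item\label{halo local} for all $s\in H_d$, we have $\Norm{P_Xs}^2\leq C\int_{\Gamma(X)^{(3)}}\norm s^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d'=\lfloor d/(4n+4)\rfloor$. The \emph{density} of a subspace of $H^0(\X,\L^{d'})$ is the function $\sum_j\norm{\sigma_j}^2$, where $(\sigma_j)$ is an orthonormal basis of the subspace. Let $\beta$ be the density of the whole space. Let $\beta_X$ be that of the orthogonal complement of the sections vanishing on $X$. Then $\beta_X$ is non-decreasing in $X$, it equals $\beta$ on $X$, and $\int_\X\beta_X\leq\norm X$.

The ratio $d'/d$ has a positive limit. By (F1) for $\L^{d'}$, the function $\beta$ tends to a positive constant in $\mathcal C^2$-norm, and~\eqref{eq cauchy} holds for sections of $\L^{d'}$.

\subparagraph*{Definition of the halo.}
Let $\eta>0$ be a small constant. A vertex $v$ is \emph{heavy} if $\int_{B(v,2)}\beta_X>\eta$. There are at most $C\norm X/\eta$ heavy vertices. Summing~\eqref{eq cauchy} over an orthonormal basis, we get
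\begin{equation}
\label{eq light}
\Norm{\beta_X/\beta}_{\mathcal C^2(B(v,1))}\leq C\eta\qquad\text{if $v$ is not heavy.}
\end{equation}
We require $C\eta\leq\frac12$, so that anchors are heavy. Let $\Gamma=\Gamma(X)$ be the set of vertices joined to an anchor by a chain of heavy vertices with steps of length at most $4$. The first three properties are clear.

\subparagraph*{A singular weight.}
If $\beta_X\equiv\beta$, every vertex is heavy. Then $\Gamma=\Lambda$ since $\X$ is connected, and Property~\ref{halo local} is trivial. Otherwise, we set
\begin{equation*}
\psi=(n+1)\,\chi_\Gamma\ln\left(1-\frac{\beta_X}\beta\right)\leq0,
\end{equation*}
with $\psi=0$ outside $\Gamma^{(3)}$. If $Q_v$ meets $T_\Gamma$, then $v\notin\Gamma$ and $\rho(v,\Gamma)\leq4$, so $v$ is not heavy. By~\eqref{eq light}, the function $\psi$ is smooth near $T_\Gamma$, and its $\mathcal C^2$-norm on $T_\Gamma$ is at most $C\eta$. We now fix $\eta$ so small that $i\partial\debar\psi\geq-\omega_d$ on $T_\Gamma$.

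On the open set $\{\rho(\cdot,\Gamma)<2\}$ we have $\chi_\Gamma=1$. Since $\beta-\beta_X$ is the density of the sections of $\L^{d'}$ vanishing on $X$, we have there
\begin{equation*}
i\partial\debar\psi\geq-(n+1)\big(2d'\omega+i\partial\debar\ln\beta\big)\geq-\big(\tfrac12+o(1)\big)\omega_d,
\end{equation*}
where the $o(1)$ does not depend on $X$. Thus $i\partial\debar\psi\geq-\omega_d$ on $\X$. Besides, $\beta-\beta_X=O(\rho(x,\cdot)^2)$ near each $x\in X$. Hence $e^{-\psi}$ is bounded below near $x$ by a positive multiple of $\rho(x,\cdot)^{-2n-2}$.

\subparagraph*{Proof of Property~\ref{halo local}.}
Let $s\in H_d$. The form $\debar(\chi_\Gamma s)$ is supported in $T_\Gamma$, where $\psi$ is uniformly bounded. By (F3), it equals $\debar u$ with
\begin{equation*}
\int_\X\norm u^2\leq\int_\X\norm u^2e^{-\psi}\leq C\int_{T_\Gamma}\norm s^2.
\end{equation*}
The section $u$ is holomorphic near $X$, and the finiteness of the weighted integral forces its $1$-jet to vanish on $X$. Thus $s'=\chi_\Gamma s-u$ lies in $H_d$ and has the same $1$-jets as $s$ on $X$. We conclude that $\Norm{P_Xs}^2=\Norm{P_Xs'}^2\leq\Norm{s'}^2\leq C\int_{\Gamma^{(3)}}\norm s^2$.
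\end{proof}

\begin{lem}[Almost orthogonality]
\label{lem orthogonality}
The following holds for every large enough constant $R$. Let $(X_i)$ be a finite family of non-empty finite subsets of $M$ such that $\rho_{ij}=\rho(\Gamma(X_i),\Gamma(X_j))>R$ for $i\neq j$. Then, for all $h_i,h_i'\in V_{X_i}$,
\begin{equation*}
\sum_{i\neq j}e^{\frac a3\rho_{ij}}\norm{\prsc{h_i}{h_j'}}\leq\frac14\Big(\sum_i\Norm{h_i}^2\Big)^{\frac12}\Big(\sum_i\Norm{h_i'}^2\Big)^{\frac12}.
\end{equation*}
\end{lem}

\begin{proof}
For $R\geq6$, the sets $\Omega_i=\Gamma(X_i)^{(3)}$ are disjoint. By Lemma~\ref{lem halo}, we have $\norm{\prsc s{h_i}}\leq C\Norm{h_i}\Norm s_{L^2(\Omega_i)}$ for all $s\in H_d$. By the Riesz representation theorem, $h_i=\Pi w_i$ for some $L^2$ section $w_i$ supported in $\Omega_i$, with $\Norm{w_i}\leq C\Norm{h_i}$. We define $w_i'$ in the same way, and set $w=\sum\norm{w_i}$ and $w'=\sum\norm{w_i'}$.

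We have $\prsc{h_i}{h_j'}=\prsc{\Pi w_i}{w_j'}$, and $\rho(x,y)\geq\rho_{ij}-6$ on $\Omega_i\times\Omega_j$. By (F2), the sum to be estimated is at most
\begin{equation*}
Ce^{-\frac a3R}\int_{\X^2}e^{-\frac a3\rho(x,y)}w(x)w'(y)\leq Ce^{-\frac a3R}\Norm w\Norm{w'},
\end{equation*}
where the last inequality is Schur's test. Since the supports are disjoint, $\Norm w^2\leq C\sum\Norm{h_i}^2$, and similarly for $w'$.
\end{proof}

\subsection{Cutting a configuration into clusters}
\label{subsec clusters}

We turn $\Lambda$ into a graph by joining distinct vertices at distance at most $R$. Its degrees are bounded by $D=CR^{2n}$, so the number $A$ of~\eqref{eq A} grows polynomially in $R$. We can therefore fix, once and for all, a constant $R\geq6$ for which Lemma~\ref{lem orthogonality} holds and $A^{4/R}\leq e^{a/3}$.

Let $\Gamma,\Gamma'\subset\Lambda$ be non-empty sets at distance $\ell>R$. Cut a shortest geodesic between them into $\lceil2\ell/R\rceil$ equal pieces, and replace each endpoint of a piece by the vertex of its cell. This gives a connected set $W(\Gamma,\Gamma')$ that meets $\Gamma$ and $\Gamma'$ and has at most $4\ell/R$ elements. We make one such choice for each unordered pair $\{\Gamma,\Gamma'\}$. Then
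\begin{equation}
\label{eq path}
\max_v\norm{t_v}\leq A\quad\Longrightarrow\quad\big|t^{W(\Gamma,\Gamma')}\big|\leq e^{\frac a3\rho(\Gamma,\Gamma')}.
\end{equation}

Let $\ux=(x_1,\dots,x_m)\in M^m$. For a non-empty $I\subset\{1,\dots,m\}$, we write $\Gamma_I$, $V_I$ and $P_I$ for the objects attached to the set $\{x_i\mid i\in I\}$. A partition of $\{1,\dots,m\}$ is \emph{admissible} if the halos $\Gamma_I$ of its blocks are pairwise separated. The partition with one block is admissible. By monotonicity of halos, so is the common refinement of two admissible partitions.

\begin{dfn}[Clusters]
We denote by $\I(\ux)$ the finest admissible partition, and we set $S(\ux)=\bigcup_{I\in\I(\ux)}\Gamma_I$. If $m=0$, both are empty.
\end{dfn}

The set $S(\ux)$ contains the anchors of all the $x_i$, and $\norm{S(\ux)}\leq C_0m$. All these objects are Borel functions of $\ux$, since the orthogonal projection onto the kernel of a linear map is a Borel function of that map. They behave in the obvious way when the points are permuted.

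\begin{lem}
\label{lem splitting}
Let $S',S''\subset\Lambda$ be separated. Let $\ux=(\ux',\ux'')$, where the anchors of $\ux'$ lie in $S'$ and those of $\ux''$ lie in $S''$. Then $S(\ux)\subset S'\cup S''$ if and only if $S(\ux')\subset S'$ and $S(\ux'')\subset S''$. In this case, $\I(\ux)=\I(\ux')\sqcup\I(\ux'')$.
\end{lem}

\begin{proof}
Assume that $S(\ux)\subset S'\cup S''$. Let $I'$ be a non-empty intersection of a block $I\in\I(\ux)$ with the index set of $\ux'$. Then $\Gamma_{I'}\subset\Gamma_I\subset S'\cup S''$. A chain with steps of length at most $4$ cannot pass from $S'$ to $S''$, so $\Gamma_{I'}\subset S'$ by Lemma~\ref{lem halo}.\ref{halo chain}. By monotonicity, the sets $I'$ form an admissible partition for $\ux'$. As $\I(\ux')$ refines it, we get $S(\ux')\subset S'$. The same argument applies to $\ux''$.

Conversely, assume that $S(\ux')\subset S'$ and $S(\ux'')\subset S''$. Then $\I(\ux')\sqcup\I(\ux'')$ is admissible, so $\I(\ux)$ refines it. The partitions induced by $\I(\ux)$ are admissible for $\ux'$ and $\ux''$, so the refinement is not strict. In particular, $S(\ux)=S(\ux')\cup S(\ux'')$.
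\end{proof}

\subsection{An upper bound on the conditional volume}
\label{subsec conditional}

We now bound the expected volume of $Z_d$ in a region, given the $1$-jets of $s_d$ at finitely many points. We first pass to the complex zero set. By (F4), its volume can be computed from a boundary term, which we place where the conditioning has little effect. Let $q=n-r$.

\begin{lem}
\label{lem real complex}
If $s\in\R H_d$ vanishes transversally and $x\in M$, then
\begin{equation*}
\Vol_q\big(Z_s^\C\cap M\cap B(x,2)\big)\leq C\Vol_{2q}\big(Z_s^\C\cap B(x,6)\big).
\end{equation*}
\end{lem}

\begin{proof}
The case $q=0$ is trivial. Otherwise, we work in a real chart at $x$ given by (F1). For $J\subset\{1,\dots,n\}$ of size $q$ and $w\in\C^q$, let $N_J(w)$ be the number of regular preimages of $w$ under the map $z\mapsto(z_j)_{j\in J}$, restricted to $Z_s^\C\cap\{\norm z<3\}$. The function $N_J$ is lower semicontinuous. By the area formula, the left-hand side is at most $C\sum_J\int_{\R^q}N_J$.

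For $0<\delta\leq1$, let $u_\delta(\zeta)=(\delta^2+(\im\zeta)^2)^{\frac12}$. This function is smooth and subharmonic on $\C$, and $i\partial\debar u_\delta$ tends weakly to the Lebesgue measure of $\R$ as $\delta\to0$. Hence
\begin{equation*}
\int_{\R^q}N_J\leq\liminf_{\delta\to0}\int_{Z_s^\C\cap\{\norm z<3\}}\ \bigwedge_{j\in J}i\partial\debar u_\delta(z_j)\leq C\Vol_{2q}\big(Z_s^\C\cap\{\norm z<5\}\big).
\end{equation*}
The last step is the Chern--Levine--Nirenberg inequality~\cite[Chapter~III, (3.3)]{Dem}, applied to the current of integration over $Z_s^\C$ and to the uniformly bounded plurisubharmonic functions $u_\delta(z_j)$.
\end{proof}

We set $\tau(y)=\min(1,\rho(y,M))$.

\begin{lem}
\label{lem small ball}
There exist constants $R_1\geq1$ and $\eta_1>0$ with the following property. Let $(e_j)$ be an orthonormal family in $\R H_d$ and let $h\in\R H_d$. Let $s=h+s^\perp$, where $s^\perp$ is a standard Gaussian vector in the orthogonal complement of the $e_j$ in $\R H_d$. If $y\in\X\setminus M$ satisfies $\int_{B(y,R_1)}\big(\norm h^2+\sum_j\norm{e_j}^2\big)\leq\eta_1$, then
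\begin{equation*}
\esp{\left(\frac{\norm{\nabla s(y)}}{\norm{s(y)}}\right)^{2r-1}}\leq C\tau(y)^{\frac12-r}.
\end{equation*}
\end{lem}

\begin{proof}
We first construct a linear map $L=(L',L''):\R H_d\to\R^r\times\R^r$ such that, for all $\sigma\in\R H_d$,
\begin{equation}
\label{eq L}
\norm{L'\sigma}+\tau(y)\norm{L''\sigma}\leq C\norm{\sigma(y)},\qquad\norm{L\sigma}^2\leq C\int_{B(y,R_1)}\norm\sigma^2,\qquad\Var(Ls_d)\geq c\Id.
\end{equation}

Let $\overline y$ be the conjugate of $y$. The ratio $\rho(y,\overline y)/\rho(y,M)$ does not depend on $d$, is positive, and equals $2$ near $M$. It is therefore bounded below. For a unit vector $\xi$ of the fiber at $y$, the variable $\zeta=\prsc{s_d(y)}\xi$ satisfies $\esp{\norm\zeta^2}\geq c$ by (F1). Since $s_d$ is real, $\norm{\esp{\zeta^2}}\leq\norm{E_d(y,\overline y)}$. By (F2), there is a constant $R_0$ such that $\Var(\re\zeta)\geq c/4$ if $\rho(y,M)\geq R_0$. In this case we take $L\sigma=\sigma(y)$, written in an orthonormal basis.

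If $\rho(y,M)<R_0$, we use a real chart given by (F1) at a nearest point of $M$. Write $y=\xi+i\theta u$, with $\xi,u\in\R^n$, $\norm u=1$ and $\theta\geq\tau(y)/2$. If $f$ represents $\sigma$, we set
\begin{equation*}
L'\sigma=\re f(\xi+i\theta u),\qquad L''\sigma=\frac{\im f(\xi+i\theta u)}\theta=\int_0^1\re\big(\dx_{\xi+it\theta u}f(u)\big)\dx t.
\end{equation*}
The first two bounds in~\eqref{eq L} hold for a suitable $R_1$, by~\eqref{eq cauchy}. The integral formula also makes sense for $\theta=0$, so we may let $(\xi,\theta,u)$ range over a fixed compact set. On this set, $\Var(Ls_d)$ converges uniformly to $\Var(Lf_\infty)$. The limit is continuous, and it is positive definite because $L$ maps the real affine functions onto $\R^{2r}$. This proves~\eqref{eq L}.

We have $\Var(Ls)=\Var(Ls_d)-\sum_j(Le_j)(Le_j)^*\geq(c-C\eta_1)\Id$. For small $\eta_1$, the density of $Ls$ is therefore bounded by a constant. By~\eqref{eq L}, we get $\P(\norm{s(y)}\leq t)\leq Ct^{2r}\tau(y)^{-r}$ for all $t>0$. Thus $\tau(y)^{\frac12}/\norm{s(y)}$ has a bounded moment of order $2r-\frac12$. By~\eqref{eq cauchy}, the Gaussian vector $\nabla s(y)$ has bounded mean and variance. We conclude by Hölder's inequality.
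\end{proof}

\begin{lem}
\label{lem conditional}
For all $S\subset\Lambda$ and all finite $X\subset M$, possibly empty, we have almost surely
\begin{equation*}
\esp{\prsc{\nu_d}{\chi_S}\,\middle|\,P_Xs_d}\leq C\left(\norm S+\norm X+\Norm{P_Xs_d}^2\right).
\end{equation*}
\end{lem}

\begin{proof}
Let $(e_j)$ be an orthonormal basis of $\R V_X$. Given $P_Xs_d=h$, the section $s_d$ is distributed as $s=h+s^\perp$ in Lemma~\ref{lem small ball}. For almost every $h$, it almost surely vanishes transversally. Let $S_*$ be the set of vertices $v$ such that
\begin{equation*}
\rho(v,S)\leq10\qquad\text{or}\qquad\int_{B(v,R_1+1)}\Big(\norm h^2+\sum_j\norm{e_j}^2\Big)>\eta_1.
\end{equation*}
Then $\norm{S_*}\leq C(\norm S+\norm X+\Norm h^2)$, and $\chi_{S_*}=1$ on $S^{(9)}$. We apply Lemma~\ref{lem real complex} at the points of a maximal $1$-separated subset of $M\cap S^{(3)}$, then Wirtinger's formula and (F4). Since $\omega_d$ is closed, this gives
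\begin{equation*}
\prsc{\nu_d}{\chi_S}\leq C\int_{Z_s^\C}\chi_{S_*}\omega_d^q\leq C\norm{S_*}+C\int_{T_{S_*}}\left(\frac{\norm{\nabla s}}{\norm s}\right)^{2r-1}.
\end{equation*}
The set $T_{S_*}$ is covered by at most $C\norm{S_*}$ cells $Q_v$ with $v\notin S_*$. Lemma~\ref{lem small ball} applies at every non-real point of such a cell. Finally $\int_{Q_v}\tau^{\frac12-r}\leq C$, because $M$ has real codimension $n\geq r$ in $\X$.
\end{proof}

\subsection{Exponential moments}
\label{subsec exp}

\begin{prop}
\label{prop exp}
There is a constant $c_0>0$ such that $\esp{\exp(c_0\prsc{\nu_d}{\chi_S})}\leq2^{\norm S}$ for all $S\subset\Lambda$.
\end{prop}

\begin{proof}
Let $N=\prsc{\nu_d}{\chi_S}$ and $N_\epsilon=\prsc{\nu_d^\epsilon}{\chi_S}$. For $m\geq1$ and $\ux\in M^m$, we write $\Delta_{\ux}^\epsilon=\prod_i\Delta^\epsilon_{x_i}$, $X=\{x_1,\dots,x_m\}$ and $h=P_Xs_d$. Then $h$ is a standard Gaussian vector in a space of dimension $k\leq bm$, and $\Delta_{\ux}^\epsilon(s_d)=\Delta_{\ux}^\epsilon(h)$. By Lemma~\ref{lem conditional},
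\begin{equation*}
\esp{\Delta^\epsilon_{\ux}(s_d)N}\leq C\,\esp{\Delta^\epsilon_{\ux}(h)\big(\norm S+m+\Norm h^2\big)}.
\end{equation*}
We have $\Norm h^2\leq2k+4e^{-\frac k2}e^{\frac14\Norm h^2}$. A change of variables and~\eqref{eq scaling} give
\begin{equation*}
e^{-\frac k2}\,\esp{\Delta^\epsilon_{\ux}(h)e^{\frac14\Norm h^2}}=\left(\frac2e\right)^{\frac k2}\esp{\Delta^\epsilon_{\ux}(\sqrt2h)}\leq\esp{\Delta_{\ux}^{\epsilon/\sqrt2}(s_d)}.
\end{equation*}
We multiply by $\prod_i\chi_S(x_i)$ and integrate over $M^m$, to get
\begin{equation*}
\esp{N_\epsilon^mN}\leq C(\norm S+m)\,\esp{N_\epsilon^m}+C\,\esp{N_{\epsilon/\sqrt2}^m}.
\end{equation*}
Letting $\epsilon\to0$, we obtain $\esp{N^{m+1}}\leq C_1(\norm S+m)\esp{N^m}$ for some constant $C_1$. This also holds for $m=0$, by Lemma~\ref{lem conditional} with $X=\emptyset$. For $c_0=1/(2C_1)$, it follows that
\begin{equation*}
\esp{e^{c_0N}}\leq\sum_{m\geq0}\frac{\norm S(\norm S+1)\cdots(\norm S+m-1)}{2^m\,m!}=2^{\norm S}.\qedhere
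\end{equation*}
\end{proof}

\subsection{Expansion of the Laplace transform}
\label{subsec expansion}

We now prove a local form of~\eqref{eq main}, which includes a decay in the distance between the supports.

\begin{prop}
\label{prop local}
Let $p\geq1$ and let $\phi_1,\dots,\phi_p\in\mathcal C^0(M)$ be non-zero. Let $n_1$ be the number of cells that meet $\supp\phi_1$, and let $\ell=\max_j\rho(\supp\phi_1,\supp\phi_j)$. Then
\begin{equation*}
\norm{\kappa_p(\nu_d)(\phi_1,\dots,\phi_p)}\leq C^p\,p!\,n_1\,e^{-\ell/R}\prod_{i=1}^p\Norm{\phi_i}_\infty.
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $\Norm{\phi_i}_\infty=1$. Let $\delta=c_0A^{-C_0}2^{-b}$. For $z\in\C^p$ with $\max_i\norm{z_i}\leq\delta/p$, we set $\phi_z=\sum_iz_i\phi_i$, so that $\norm{\phi_z}\leq\delta$. Fix $d$. Since $\Lambda$ is finite, Lemma~\ref{lem smoothing} and Proposition~\ref{prop exp} show that, for all small enough $\epsilon$,
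\begin{equation}
\label{eq exp eps}
\forall S\subset\Lambda,\qquad\esp{\exp\Big(c_0\big\langle\nu_d^{\epsilon/\sqrt2},\chi_S\big\rangle\Big)}\leq3^{\norm S}.
\end{equation}
We fix such an $\epsilon$, and construct a function $F$ as in Lemma~\ref{lem polymer}.

\subparagraph*{Deformation of the Gaussian density.}
Let $\ux\in M^m$. Let $\mathbb V$ be the external orthogonal sum of the spaces $\R V_I$ for $I\in\I(\ux)$. Its dimension is $k\leq bm$. For $\max_v\norm{t_v}\leq A$, we define an operator $\Sigma_t$ on $\mathbb V\otimes\C$ by its blocks:
\begin{equation*}
(\Sigma_t)_{II}=\Id,\qquad(\Sigma_t)_{IJ}=t^{W(\Gamma_I,\Gamma_J)}\,P_I|_{V_J}\quad\text{if }I\neq J.
\end{equation*}
For $t=\one_\Lambda$, this is the variance operator $\Sigma$ of the Gaussian vector $(P_Is_d)_{I\in\I(\ux)}$. By Lemma~\ref{lem orthogonality} and~\eqref{eq path}, we have $\Norm{\Sigma_t-\Id}\leq\frac14$ in operator norm. For $h\in\mathbb V$, we set
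\begin{equation*}
G_t(h)=(2\pi)^{-\frac k2}\exp\left(-\tfrac12\operatorname{Tr}\ln\Sigma_t-\tfrac12\prsc{\Sigma_t^{-1}h}h\right),
\end{equation*}
where the logarithm is given by its power series at $\Id$. This is holomorphic in $t$. We then define
\begin{equation*}
\mathcal R_t(\ux)=\int_{\mathbb V}\ \prod_{I\in\I(\ux)}\prod_{i\in I}\Delta^\epsilon_{x_i}(h_I)\ G_t(h)\,\dx h.
\end{equation*}
Since $\Delta^\epsilon_{x_i}(s_d)=\Delta^\epsilon_{x_i}(P_Is_d)$ for $i\in I$, we have $\mathcal R_{\one_\Lambda}(\ux)=\esp{\prod_i\Delta^\epsilon_{x_i}(s_d)}$.

We have $\norm{\det\Sigma_t}\geq(\frac34)^k$ and $\Norm{\Sigma_t^{-1}-\Id}\leq\frac13$. Hence $\norm{G_t(h)}\leq(2\pi)^{-\frac k2}(\frac43)^{\frac k2}e^{-\frac13\Norm h^2}$. On the other hand, the eigenvalues of $2\Sigma$ lie in $[\frac32,\frac52]$, so the density of $(\sqrt2P_Is_d)_I$ is at least $(2\pi)^{-\frac k2}(\frac25)^{\frac k2}e^{-\frac13\Norm h^2}$. Thus $\norm{G_t}$ is at most $2^k$ times this density. By~\eqref{eq scaling} and the positivity of $\Delta^\epsilon$,
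\begin{equation}
\label{eq domination}
\norm{\mathcal R_t(\ux)}\leq2^{bm}\,\esp{\prod_{i=1}^m\Delta_{x_i}^{\epsilon/\sqrt2}(s_d)}.
\end{equation}

\subparagraph*{The function $F$.}
We set
\begin{equation*}
F(t,z)=1+\sum_{m\geq1}\frac1{m!}\int_{M^m}\phi_z(x_1)\cdots\phi_z(x_m)\;t^{S(\ux)}\,\mathcal R_t(\ux)\,\dx\ux.
\end{equation*}
Then $F(0,z)=1$ and $F(\one_\Lambda,z)=\esp{e^{\prsc{\nu_d^\epsilon}{\phi_z}}}$. Let $S=\supp t$. The factor $t^{S(\ux)}$ vanishes unless every $x_i$ lies in a cell of $S$, and its modulus is at most $A^{C_0m}$. By~\eqref{eq domination}, \eqref{eq exp eps} and the choice of $\delta$,
\begin{equation*}
\norm{F(t,z)}\leq\sum_{m\geq0}\frac{c_0^m}{m!}\,\esp{\big\langle\nu_d^{\epsilon/\sqrt2},\chi_S\big\rangle^m}\leq3^{\norm S}.
\end{equation*}
The same domination shows that $F$ is holomorphic.

\subparagraph*{Multiplicativity.}
Let $t=t'+t''$, where $t'$ and $t''$ have separated supports $S'$ and $S''$. Up to a permutation, only configurations $\ux=(\ux',\ux'')$ as in Lemma~\ref{lem splitting} contribute to $F(t,z)$. We claim that
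\begin{equation}
\label{eq factor}
t^{S(\ux)}\mathcal R_t(\ux)=(t')^{S(\ux')}\mathcal R_{t'}(\ux')\cdot(t'')^{S(\ux'')}\mathcal R_{t''}(\ux''),
\end{equation}
where the factor attached to an empty configuration is $1$. By Lemma~\ref{lem splitting}, both sides vanish unless $S(\ux')\subset S'$ and $S(\ux'')\subset S''$, and in this case $\I(\ux)=\I(\ux')\sqcup\I(\ux'')$. A connected subset of $S'\cup S''$ lies either in $S'$ or in $S''$. Hence $t^{W(\Gamma_I,\Gamma_J)}=0$ if $I\in\I(\ux')$ and $J\in\I(\ux'')$. For the same reason, $t^{W(\Gamma_I,\Gamma_J)}=(t')^{W(\Gamma_I,\Gamma_J)}$ if $I,J\in\I(\ux')$, and similarly for $\ux''$. Thus $\Sigma_t$ is the direct sum of the operators attached to $(t',\ux')$ and $(t'',\ux'')$, which proves~\eqref{eq factor}. There are $\binom m{m'}$ ways to place the $m'$ points of $\ux'$ among $m$ indices. Summing~\eqref{eq factor} therefore gives $F(t,z)=F(t',z)F(t'',z)$.

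\subparagraph*{Conclusion of the proof.}
By Lemma~\ref{lem polymer},
\begin{equation*}
\kappa_p(\nu_d^\epsilon)(\phi_1,\dots,\phi_p)=\frac{\partial^p}{\partial z_1\cdots\partial z_p}\bigg|_{z=0}\sum_S\Phi_S(z).
\end{equation*}
If no cell of $S$ meets $\supp\phi_j$, then $F(\one_T,z)$ is independent of $z_j$ for all $T\subset S$, and so is $\Phi_S$. We may thus restrict the sum to the connected sets $S$ whose cells meet every support. Such a set contains one of $n_1$ given vertices, and $\ell\leq R(\norm S-1)+2\leq R\norm S$. The restricted sum is then bounded by $n_1e^{-\ell/R}$ on the polydisc. By Cauchy's inequality, its mixed derivative at $0$ is at most $(p/\delta)^pn_1e^{-\ell/R}$. We use $p^p\leq e^pp!$ and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}
\label{subsec main}

\begin{proof}[Proof of Equations~\eqref{eq main} and~\eqref{eq moments}]
Equation~\eqref{eq main} follows from Proposition~\ref{prop local}, since $n_1\leq Cd^{\frac n2}$.

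The central moment is the sum of $\prod_{I\in\I}\kappa_{\norm I}(\nu_d)((\phi_i)_{i\in I})$ over the partitions $\I$ of $\{1,\dots,p\}$ without singletons. Those that are not partitions into pairs have at most $j_0=\lfloor\frac{p-1}2\rfloor$ blocks. The sum of $\prod_{I\in\I}\norm I!$ over all partitions with $j$ blocks equals $\frac{p!}{j!}\binom{p-1}{j-1}$. Besides, $(d^{\frac n2}+p)^j/j!$ increases with $j\leq p$. If $\Norm{\phi_i}_\infty\leq1$, the left-hand side of~\eqref{eq moments} is therefore at most
\begin{equation*}
C^p\sum_{j=1}^{j_0}\frac{p!}{j!}\binom{p-1}{j-1}d^{\frac{nj}2}\leq(2C)^p\,\frac{p!}{j_0!}\,\big(d^{\frac n2}+p\big)^{j_0}.
\end{equation*}
We conclude using $p!/j_0!\leq p^{\frac p2+1}\leq2^pp^{\frac p2}$.
\end{proof}

\begin{proof}[Proof of Equation~\eqref{eq limit}]
Here $p$ and the $\phi_i$ are fixed, and implied constants may depend on them. Let $\alpha\geq0$ be a continuous function supported in $[0,1]$ with $\int_{\R^n}\alpha(\norm y)\,\dx y=1$. For $x\in M$, let $\alpha_x=\alpha(\rho(x,\cdot))$. By (F1), the function $\int_M\phi_1(x)\alpha_x\,\dx x$ tends to $\phi_1$ uniformly on $M$. By~\eqref{eq main},
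\begin{equation}
\label{eq average}
d^{-\frac n2}\kappa_p(\nu_d)(\phi_1,\dots,\phi_p)=\int_{x\in M}\phi_1(x)\,\kappa_p(\nu_d)(\alpha_x,\phi_2,\dots,\phi_p)\rmes+o(1).
\end{equation}
By Proposition~\ref{prop local}, the integrand is uniformly bounded. For $\ell\geq1$, let $\lambda_\ell=\min\big(1,(\ell+1-\rho(x,\cdot))_+\big)$. We replace $\phi_2,\dots,\phi_p$ by $\lambda_\ell\phi_2,\dots,\lambda_\ell\phi_p$, one at a time. By the same proposition, this changes the cumulant in the integrand by $O(e^{-\ell/R})$, uniformly in $d$.

Fix $x$ and $\ell$. In a real chart at $x$, the section $s_d$ converges in law to $f_\infty$ in $\mathcal C^1_{\mathrm{loc}}$. By Sard's theorem, $f_\infty$ almost surely vanishes transversally on $\R^n$. At such a function, the volume measure of the zero set depends continuously on the function and on the metric. Hence the $p$ truncated statistics converge jointly in law. By Proposition~\ref{prop exp}, their moments converge too. Thus
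\begin{equation*}
\kappa_p(\nu_d)(\alpha_x,\lambda_\ell\phi_2,\dots,\lambda_\ell\phi_p)\xrightarrow[d\to+\infty]{}\gamma_{p,\ell}\,\phi_2(x)\cdots\phi_p(x),
\end{equation*}
where $\gamma_{p,\ell}$ is a cumulant of the volume measure of $f_\infty^{-1}(0)\cap\R^n$. It does not depend on $x$, $\X$, $\E$ or $\L$. Taking $\phi_j=\one$ shows that $(\gamma_{p,\ell})_\ell$ is a Cauchy sequence. Let $\gamma_p$ be its limit. The integrand in~\eqref{eq average} then converges pointwise to $\gamma_p\phi_1\cdots\phi_p$, and we conclude by dominated convergence.
\end{proof}

\section{Proof of the corollaries of Theorem~\ref{thm main}}
\label{sec corollaries}

Fix a non-zero $\phi\in\mathcal C^0(M)$. By Theorems~\ref{thm variance} and~\ref{thm main}, there is $c_\phi>0$ such that, for all large $d$, the cumulants of $Y_d$ satisfy
\begin{equation}
\label{eq statulevicius}
\forall j\geq3,\qquad\norm{\kappa_j(Y_d)}\leq j!\,\Theta^{2-j},\qquad\text{where }\Theta=c_\phi d^{\frac n4}.
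\end{equation}

\subsection{Proof of the asymptotics of moments of growing order (Theorem~\ref{thm growing})}

\begin{proof}[Proof of Theorem~\ref{thm growing}]
Let $k(u)=K_d(\sqrt p\,u)/p$. Since $p=o(\Theta^2)$, Equation~\eqref{eq statulevicius} shows that, for large $d$, the function $k$ extends holomorphically to $\norm u\leq2$, where
\begin{equation}
\label{eq k}
k(u)=\frac{u^2}2+\frac{\sqrt p\,\kappa_3(Y_d)}6u^3+O\!\left(\frac p{\Theta^2}\right)=\frac{u^2}2+O\!\left(\frac{\sqrt p}\Theta\right).
\end{equation}
The real solutions $u_\pm=z_\pm/\sqrt p$ of $uk'(u)=1$ thus satisfy $u_\pm=\pm1+O(\sqrt p/\Theta)$. By Cauchy's formula,
\begin{equation*}
\esp{Y_d^p}=\frac{p!}{p^{p/2}}\,\frac1{2\pi i}\oint e^{pk(u)}u^{-p}\,\frac{\dx u}u.
\end{equation*}
We integrate along the two half-circles $\{u_\pm e^{i\theta}\mid\norm\theta\leq\frac\pi2\}$, joined by two segments of the imaginary axis. On these segments the integrand has modulus $e^{-\frac p2+o(p)}$. This is negligible compared with each of the numbers $\big|e^{pk(u_\pm)}u_\pm^{-p}\big|=e^{\frac p2+o(p)}$.

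Each half-circle contributes $e^{pk(u_\pm)}u_\pm^{-p}\cdot\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{p\varphi(\theta)}\dx\theta$, where $\varphi(\theta)=k(u_\pm e^{i\theta})-k(u_\pm)-i\theta$. We have $\varphi(0)=\varphi'(0)=0$, and $\varphi$ tends to $\frac12(e^{2i\theta}-1)-i\theta$ in $\mathcal C^3$-norm. The real part of this limit is $-\sin^2\theta$. Hence $\varphi''(0)\to-2$, and $\re\varphi(\theta)\leq-\theta^2/4$ for large $d$. After rescaling $\theta$ by $\sqrt p$, dominated convergence gives $\int e^{p\varphi}\sim\sqrt{\pi/p}$. This proves~\eqref{eq saddle}.

The function $\frac{u^2}2-\ln\norm u$ is stationary at $\pm1$. By~\eqref{eq k},
\begin{equation*}
p\big(k(u_\pm)-\ln\norm{u_\pm}\big)=\frac p2\pm\frac{p^{3/2}\kappa_3(Y_d)}6+O\!\left(\frac{p^2}{\Theta^2}\right).
\end{equation*}
The error term tends to $0$ if $p=o(d^{\frac n4})$. For even $p$, Stirling's formula gives $\mu_p\sim p!\,(e/p)^{\frac p2}/\sqrt{\pi p}$. Since $\kappa_3(Y_d)=\esp{Y_d^3}$, we obtain~\eqref{eq cosh}.
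\end{proof}

\subsection{Proof of Corollaries~\ref{cor cramer} and~\ref{cor concentration}}

\begin{proof}[Proof of Corollary~\ref{cor cramer}]
We use the following consequence of~\cite[Lemma~2.3]{SS}, see also the survey~\cite{DJS}. There are absolute constants $c,C>0$ such that, if $\Theta\geq C$ and $Y$ is a centered variable of variance $1$ whose cumulants satisfy~\eqref{eq statulevicius}, then for $0\leq x\leq c\Theta$,
\begin{equation*}
\norm{\ln\frac{\P(Y\geq x)}{\P(\mathcal N(0,1)\geq x)}}\leq C\,\frac{1+x^3}\Theta.
\end{equation*}
We apply it to $Y_d$ and to $-Y_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor concentration}]
Let $N=\prsc{\nu_d}\phi$, and let $C$ be the constant in~\eqref{eq main}. For real $t$ with $\norm t\leq1/(2C)$, we have
\begin{equation*}
\ln\esp{e^{t(N-\esp N)}}\leq d^{\frac n2}\sum_{j\geq2}(C\norm t)^j\leq2C^2t^2d^{\frac n2}.
\end{equation*}
The result follows from Markov's inequality with $\pm t=\min\big(\frac\epsilon{4C^2},\frac1{2C}\big)$.
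\end{proof}

\end{document}
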